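# Logarithmic shift of the Aoki phase boundary in the $N$-flavor interacting Su-Schrieffer-Heeger model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The interacting Su-Schrieffer-Heeger (i-SSH) chain with an intra-cell interaction is studied at large but finite flavor number $N$. We prove that its band-insulator and topological phases end at a coupling given by
$$\frac1{U_c(N)}=\frac1{U_\infty}-\frac{3}{2\pi J_2}\frac{\ln N}{N}+O(1/N),$$
where $U_\infty$ is the saddle-point value and $J_2$ is the inter-cell hopping. Below a window of width $O(1/N)$, the groundstate is unique and gapped, uniformly in the length. Just above the window, two groundstates of opposite particle-hole parity lie below a gap. The proof reduces the chain to the two-dimensional $\phi^4$ model on a torus of side $\sim\sqrt N$ and then extends the result to all larger lengths.

## I. Introduction

Topological insulators are closely connected to Wilson fermions. In one dimension, this connection links the i-SSH model to the lattice Gross-Neveu model [1,2]. Both have a band-insulator (BI) phase, a symmetry-protected topological (SPT) phase, and the symmetry-broken Aoki phase [3]. Bermudez et al. [1] and Kuno [2] obtained the phase diagrams from the $N=\infty$ saddle point and from numerics at $N=1$; see also Ref. [4]. Kuno found the Aoki boundary lifted at $N=1$, suggested quantum fluctuations as the cause, and left the question open.

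Less is known between these limits. Kopper, Magnen and Rivasseau [5] and Fabbri and Goller [6] proved symmetry breaking in Euclidean Gross-Neveu models with many flavors, but did not locate a critical line. For the thermal transition of Yukawa models, field-theoretic arguments predict a narrow Ginzburg window governed by a $\phi^4$ theory [7,8]. A similar mechanism produces a logarithmic correction in the two-dimensional Kac-Ising model [9,10].

Here we determine the leading fluctuation correction to the Aoki boundary, with matching upper and lower bounds. We also prove a spectral gap on both sides. The passage from finite to arbitrary length uses the purity bootstrap of Ref. [11] and Grover's extension to symmetry twists [12]. The new work lies in verifying its hypotheses within a distance $O(1/N)$ of the transition.

Section II defines the model and states the theorem. Section III sets up the large-$N$ expansion, and Sec. IV relates it to the $\phi^4$ model. Section V derives the phase diagram, and Sec. VI concludes. The auxiliary statements are proved in the Supplemental Material.

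## II. $N$-flavor i-SSH model

We consider the type-I model of Ref. [2],
$$H=-\sum_{i,\alpha}\big(J_1a^\dagger_{\alpha,i}b_{\alpha,i}+J_2a^\dagger_{\alpha,i+1}b_{\alpha,i}+{\rm h.c.}\big)-\frac U{2N}\sum_iQ_i^2,\qquad Q_i=\sum_{\alpha=1}^N(n^a_{\alpha,i}-n^b_{\alpha,i}).\tag{1}$$
It acts on the full Fock space of an antiperiodic ring with an even number $L$ of cells. We fix $J_1\ge0$ and $J_2>0$ with $J_1\ne J_2$. The particle-hole symmetry $\mathcal C:a\to a^\dagger,\ b\to-b^\dagger$ reverses the density-wave operator $Q_i$.

The large-$N$ calculation of Ref. [2] first rewrites the interaction in two channels. That rewriting is an identity only for $N=1$, and we keep Eq. (1) as it stands.

Define
$$E(k)=|J_1+J_2e^{ik}|,\qquad I_n=\int_{-\pi}^\pi\frac{dk}{2\pi}E^{-n},\qquad e_0=-I_{-1}.$$
The saddle-point potential $v^2/2U-\int\frac{dk}{2\pi}\sqrt{E^2+v^2}$ has a nonzero minimizer exactly when $U>U_\infty=1/I_1$. We measure the distance from the shifted boundary by
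$$\delta=\frac1U-I_1+a_N,\qquad a_N=\frac{3\ln N}{2\pi J_2N}.$$

**Theorem.** There are positive constants $x_0,c,N_0$, depending only on $J_1,J_2$, with the following properties.

(i) Let $N\ge N_0$, $U>0$ and $\delta\ge x_0/N$. For all large $L$, the groundstate is unique and the gap is at least $c\min\{\sqrt\delta,1/\ln N\}$.

(ii) Let $x\ge x_0$ and $\delta=-x/N$, with $N$ sufficiently large depending on $x$. For all large $L$, the two lowest states have opposite $\mathcal C$ eigenvalues, and their splitting is at most $e^{-cL\sqrt{x/N}}$. All other levels lie at least $c\sqrt{x/N}$ higher.

In case (i), a gapped path connects the model to $U=0$. It is therefore in the phase of the free chain: BI for $J_1>J_2$ and SPT for $J_1<J_2$. Case (ii) is the spectrum of spontaneously broken $\mathcal C$, which we take as the definition of the Aoki phase.

Let $U_c(N)$ be the supremum of those $U$ for which every coupling in $[0,U]$ has a unique groundstate with a gap that stays open as $L\to\infty$. The theorem gives
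$$U_c(N)=U_\infty+\frac{3U_\infty^2}{2\pi J_2}\,\frac{\ln N}{N}+O(1/N).\tag{2}$$

Below, $C$ and $c$ denote positive constants depending only on $J_1,J_2$.

## III. Large-$N$ expansion

Let $\beta$ be an integer. The space-time torus is $\Lambda=\mathbb Z_L\times(\mathbb R/\beta\mathbb Z)$, with volume $V=L\beta$ and $\ell\le L,\beta\le2\ell$. The Hubbard-Stratonovich transformation gives
$$Z={\rm Tr}\,e^{-\beta H}=\mathbb E\,z(\varphi)^N .$$
Here $\varphi$ is white noise of variance $U/N$, and $z(\varphi)$ is the partition function of one free flavor in the potential $-\sum_i\varphi_i(\tau)(n_i^a-n_i^b)$.

The weight $z$ need not be positive. Taking absolute values in its world-line expansion defines $\tilde z\ge|z|$, the partition function $\tilde Z=\mathbb E\tilde z^N$, and a probability measure $\tilde P$ with density $\tilde z^N/\tilde Z$.

For a block $B=\{i\}\times[n,n+1]$, put
$$|\varphi|_B=\max_{n\le\tau\le n+1}\Big|\int_n^\tau\varphi_i\Big|,\qquad\bar\varphi_B=\int_B\varphi,\qquad d_B(\varphi)=|\varphi-\bar\varphi_B|_B+\sum_{B'\sim B}|\bar\varphi_B-\bar\varphi_{B'}|,$$
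where $B'$ runs over the four neighboring blocks. A field is *$s$-small* if $|\varphi|_B\le s$ for every $B$. We write $p=(k,\omega)$, $\varphi_p=V^{-1/2}\int_\Lambda e^{-ip\cdot x}\varphi$ and $\langle\omega\rangle=1+|\omega|$.

**Lemma 1.** Fix $s>0$. Suppose that $U\le U_\infty+o(1)$ and $\ell\to\infty$ as $N\to\infty$. Then $\tilde P(\varphi\text{ is not }s\text{-small})\le Ve^{-c_sN}$ for large $N$, with $c_s>0$.

**Lemma 2.** For small $s$, large $\ell$ and $s$-small $\varphi$, both $\ln z$ and $\ln\tilde z$ equal
$$-Ve_0+\Gamma_2+\Gamma_4+\Gamma_>+O(Ve^{-c\ell}),$$
where
$$\Gamma_2=\frac12\sum_p\chi(p)|\varphi_p|^2,\qquad\Gamma_4=\frac1V\sum_{p_1+\dots+p_4=0}\gamma(p_1,\dots,p_4)\prod_j\varphi_{p_j}.$$
The symmetric kernel $\gamma$ is independent of $\Lambda$ and satisfies $\gamma(0)=-I_3/8$. This kernel and each of its derivatives is $O(\prod_j\langle\omega_j\rangle^{-1})$. Moreover,
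$$|\Gamma_2|\le C\sum_B|\varphi|_B^2,\qquad\Gamma_4\le-\frac{I_3}{16}\sum_B\bar\varphi_B^4+C\sum_Bd_B^4,\qquad|\Gamma_>|\le C\sum_B|\varphi|_B^6.\tag{3}$$
With $E=E(q)$ and $E'=E(q+k)$, the susceptibility $\chi\ge0$ is given by
$$I_1-\chi(p)=\Big(\omega^2+4J_2^2\sin^2\frac k2\Big)\int_{-\pi}^\pi\frac{dq}{2\pi}\,\frac{E+E'}{2EE'\,[(E+E')^2+\omega^2]}.\tag{4}$$

Thus $I_1-\chi$ is comparable to $\min(1,|p|^2)$, and
$$I_1-\chi(p)=\tfrac14I_3(\omega^2+J_2^2k^2)+O(|p|^4).$$
The stiffness and the quartic coupling are both proportional to $I_3$. This is why $a_N$ does not depend on $J_1$.

## IV. Relationship with the $\phi^4$ model

Set $\xi=\sqrt N\varphi$, and absorb a fraction $\rho$ of $\Gamma_2$ into the Gaussian measure. The covariance of $\xi$ becomes
$$D(p)=\frac1{r+\rho\,(I_1-\chi(p))},\qquad r=\frac1U-\rho I_1,\qquad\text{so that}\quad(1-\rho)I_1=a_N+r-\delta .$$
The parameter $r>0$ is at our disposal, and both choices below give $\rho=1+O(\ln N/N)$. Put
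$$\mu=\min\{\sqrt r,1/\ln N\},\qquad M=N\mu^2 .$$
In this section, $\mathbb E$ and $P$ refer to the Gaussian measure with covariance $D$.

The remaining interaction is $W=(1-\rho)\Gamma_2(\xi)+\Gamma_4(\xi)/N$. Wick ordering gives
$$X:=W-\mathbb EW=\sum_pm_\Lambda(p):\!|\xi_p|^2\!:+\frac1N:\!\Gamma_4(\xi)\!:\,,$$
$$m_\Lambda(p)=\frac{1-\rho}2\chi(p)+\frac6{NV}\sum_q\gamma(p,-p,q,-q)D(q).$$
Let $m(p)$ be the same expression with $V^{-1}\sum_q$ replaced by $\int_q=\int d^2q/(2\pi)^2$.

When $r=\mu^2$, Eq. (4) gives $\int_{|q|\le1}D=\ln(1/r)/(\pi J_2I_3)+O(1)$. Hence
$$m(0)=\frac{r-\delta}2+\frac{3\ln M}{4\pi J_2N}+O(1/N).\tag{5}$$
The $\ln N$ of the tadpole has canceled against $a_N$. We now choose $r$.

- **Case (i).** Take $r=\delta$. Then $|m(0)|\le C\ln M/N$. This follows from Eq. (5) if $r=\mu^2$. Otherwise $\ln M\ge\frac12\ln N$, and the crude bound $m=O(\ln N/N)$ suffices.
- **Case (ii).** For large $x$, Eq. (5) and continuity provide $M\in[x,3x]$ such that $r=M/N$ satisfies $m(0)=3r/4$.

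The number $\zeta=|m(0)|/\mu^2+1/M$ is at most $C\ln M/M$ in case (i), and at most $1$ in case (ii).

Fix a large constant $K$, and let $\ell$ be the multiple of 4 nearest to $K/\mu$. Constants $C'$ may depend on $K$ and, in case (ii), on $x$. For $\mu\le\kappa\le1$, let $\xi_\kappa$ contain the modes $|p|\le\kappa$, and define
$$Y_\kappa=\int_\Lambda\Big(m_\Lambda(0):\!\xi_\kappa^2\!:-\frac{I_3}{8N}:\!\xi_\kappa^4\!:\Big).$$

**Proposition 3.** There are a number $f$ independent of $\Lambda$ and an event $\mathcal G$ with $P(\mathcal G)\to1$ such that, as $N\to\infty$,
$$Z=(1+o(1))\tilde Z=e^{fV+O(K^{-2})+o(1)}\,\mathbb E[e^X1_{\mathcal G}],\qquad\mathbb E[e^{2X}1_{\mathcal G}]\le C'.\tag{6}$$
The measure $\tilde P$ is within $o(1)$ in total variation of the normalized measure $e^X1_{\mathcal G}\,dP$. Also $m_\Lambda(0)=m(0)+O(K^{-4}/N)$, and
$$\|X\|_2\le CK(\zeta+N^{-1/3}),\qquad\|X-Y_\kappa\|_2\le CK\big[\zeta(\mu/\kappa)^{1/4}+N^{-1/3}\big].\tag{7}$$
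In case (i), these estimates are uniform in $U$.

In case (ii), put $\nu=2\mu/\sqrt{I_3}$. Use the coordinates $(\nu i/J_2,\nu\tau)$ and the field $\Phi=\frac12\sqrt{J_2I_3}\,\xi$. Then $\Lambda$ becomes a torus $\mathbb T$ of area $V\nu^2/J_2=O(K^2)$. Each fixed Fourier mode of $\Phi$ converges to that of the free field with covariance $(1-\Delta)^{-1}$.

Apply Eq. (7) with $\kappa/\mu$ fixed, and then let this ratio grow. Along subsequences on which the parameters converge, $X$ converges in law, jointly with the integrals of $\Phi$ over rectangles, to
$$X_\lambda=\int_{\mathbb T}\Big[\Big(\frac34+\lambda\theta\Big):\!\Phi^2\!:-\frac\lambda4:\!\Phi^4\!:\Big],\qquad\lambda=\frac2{J_2M},\quad\theta=O(K^{-4}).\tag{8}$$
By Eq. (6), $\mathbb E[e^X1_{\mathcal G}]\to\mathbb Ee^{X_\lambda}$, and the tilted laws converge as well. The density wave is therefore described by the continuum $\phi^4$ model with a double-well potential.

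Cut the torus into four equal slabs in space, and separately into four in time. Call a field *aligned* if its eight slab integrals have the same sign.

**Lemma 4.** Fix $\mathbb T$ and let $\theta$ be bounded. As $\lambda\to0$,
$$\mathbb Ee^{X_\lambda}=(2+o(1))\exp\Big(\frac{|\mathbb T|}{16\lambda}+\frac{\theta|\mathbb T|}2\Big).$$
Under the tilted measure, $\Phi$ is aligned with probability tending to one.

## V. Finite-$N$ groundstate phase diagram

The following version of the criteria in Refs. [11,12] removes the restriction on the length. Put $\eta=1/300$.

**Lemma 5.** Each hypothesis below is assumed on the three tori $(L,\beta)=(\ell,\ell),(\ell,2\ell),(2\ell,2\ell)$, with one common $f$.

(a) If $|\ln Z-fV|\le\eta$, then for all even $L\ge\ell$ the groundstate is unique and the gap is at least $1/2\ell$.

(b) Suppose that $|\ln Z-fV-\ln2|\le\eta/2$, $\tilde Z\le2Z$ and $\tilde P(\text{not aligned})\le(\eta/320)^2$. Then for large even $L$ the two lowest states have opposite $\mathcal C$ eigenvalues and splitting $O(e^{-L/2\ell})$. All other levels lie at least $1/4\ell$ higher.

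**Proof of the theorem.** Fix $K$ so large that the $O(K^{-2})$ term in Eq. (6) and the term $\theta|\mathbb T|/2=O(K^{-2})$ are each smaller than $\eta/8$.

In case (i), we use $|e^X-1|\le|X|(1+e^X)$ and the Cauchy-Schwarz inequality. Equations (6) and (7) give
$$|\mathbb E[e^X1_{\mathcal G}]-1|\le C'\ln M/M+o(1).$$
Since $M\ge x_0$ for large $N$, Lemma 5(a) applies once $x_0$ and $N_0$ are large. The gap is at least $1/2\ell\ge c\mu$.

In case (ii), $\lambda\le2/(J_2x_0)$. Increase $x_0$ until the errors in Lemma 4 are small enough on all three tori. The term $|\mathbb T|/16\lambda$ is $V$ times a number independent of $\Lambda$, so it can be absorbed into $fV$. Every sequence $N\to\infty$ has a subsequence converging as in Eq. (8). The hypotheses of Lemma 5(b) therefore hold for all large $N$. Since $1/\ell$ is comparable to $\sqrt{x/N}$, the claim follows. ∎

## VI. Conclusion

Quantum fluctuations enlarge both symmetric phases of the type-I i-SSH model by an amount of order $\ln N/N$, with the exact coefficient given in Eq. (2). The result holds for even and odd $N$, and the remaining $O(1/N)$ uncertainty has the size of the Ginzburg window.

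We have not determined the $1/N$ coefficient or the critical exponents inside the window. The Aoki phase is established through its spectrum at each fixed $x\ge x_0$; infinite-distance density correlations are not computed. The line $J_1=J_2$, the type-II interaction and the two-channel interaction are not treated.

# Supplemental Material

## A. Transfer operator and proof of Lemma 5

### Transfer operator

Apply a Jordan-Wigner transformation to each flavor. The hopping terms become $\sigma^+\sigma^-+{\rm h.c.}$, and $\mathcal C$ flips all spins. The closing bond carries the factor $(-1)^{N_\alpha}$, where $N_\alpha$ is the particle number of flavor $\alpha$. Omitting this factor gives the Hamiltonian $\tilde H$ whose partition function is $\tilde Z$. Let $H^{\rm tw}$ be $H$ with $\sigma^+\sigma^-$ replaced by $\sigma^+\sigma^+$ on the closing bond.

Expand $e^{-\beta H}$ in $J_2$. Each inter-cell bond then carries a finite list $w$ of events, each with a time, a flavor and a direction $\pm$. Define $T(w,w')$ as $J_2^{(|w|+|w'|)/2}$ times the trace of the one-cell evolution with the following insertions:

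- $\sigma_a^\mp$ at the events of $w$;
- $\sigma_b^\pm$ at the events of $w'$;
- $\prod_\alpha(-1)^{|w|_\alpha n_\alpha}$ at time zero, where $|w|_\alpha$ counts the events of flavor $\alpha$ and $n_\alpha$ is the cell occupation.

The trace vanishes unless $|w|_\alpha\equiv|w'|_\alpha$ mod 2. The last insertion therefore reproduces the sign of the closing bond.

The kernel is real and square integrable for Lebesgue measure on lists. Exchanging $a$ and $b$ and flipping the spins preserves the cell Hamiltonian, $Q$ and the parities, while interchanging $w$ and $w'$. Hence $T$ is self-adjoint. The same holds for three variants: $\tilde T$ without the sign, $T'$ with a spin flip inserted in the trace, and $T(\varphi_i)$ with the auxiliary field in place of the interaction.

Let $R$ reverse all directions. It commutes with $T$ and $T'$, and $RT(\varphi_i)R=T(-\varphi_i)$. We have
$$Z={\rm Tr}\,T^L,\qquad Z_t:={\rm Tr}\,\mathcal Ce^{-\beta H}={\rm Tr}\,T'^L,$$
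$$Z_s:={\rm Tr}\,e^{-\beta H^{\rm tw}}={\rm Tr}\,RT^L,\qquad Z_{st}:={\rm Tr}\,\mathcal Ce^{-\beta H^{\rm tw}}={\rm Tr}\,RT'^L.$$
For even $L$, it follows that $0\le Z_s,Z_t\le Z$ and $|Z_{st}|\le Z_t$.

### Part (a)

We follow Ref. [11]. The Gibbs weights and the normalized eigenvalues of $T^L$ are probability vectors. Their purities are $e^{-p_t}$ and $e^{-p_s}$, where
$$p_t(L,\beta)=\ln\frac{Z(L,\beta)^2}{Z(L,2\beta)}\ge0,\qquad p_s(L,\beta)=\ln\frac{Z(L,\beta)^2}{Z(2L,\beta)}\ge0 .$$
These satisfy the identity
$$p_t(2L,\beta)+2p_s(L,\beta)=p_s(L,2\beta)+2p_t(L,\beta).$$

The largest entry of a probability vector is at least its purity. Squaring and normalizing the vector therefore replaces $p\le0.03$ by at most $2(e^p-1)^2\le3p^2$.

Suppose that $p_t(n,n),p_s(n,2n)\le\epsilon\le1/100$. Alternating the identity with squaring gives, in turn,
$$p_t(2n,n)\le3\epsilon,\quad p_t(2n,2n)\le27\epsilon^2,\quad p_s(n,4n)\le3\epsilon,\quad p_s(2n,4n)\le27\epsilon^2 .$$
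The hypothesis starts this iteration at $n=\ell$. At $n=2^j\ell$ we may take $\epsilon=\epsilon_j=e^{-2^j}/27$.

Now let $L\in[n,2n]$ be even, and write $\ln Z=L\ln\|T\|+q(L,\beta)$. The term $q\ge0$ decreases with $L$ and is at most $p_s$. Thus $q(L,2n)\le\epsilon_j$ and $q(L,4n)\le3\epsilon_j$.

We have $p_t(L,2n)=AL+2q(L,2n)-q(L,4n)$, with $A$ independent of $L$. Setting $L=2n$ shows that $2nA\le4\epsilon_j$, so $p_t(L,2n)\le6\epsilon_j$ throughout the interval. At $\beta=2n$, all other states together have weight at most $e^{6\epsilon_j}-1\le e^{-2^j}$ relative to one groundstate. This proves (a).

### Part (b)

We first bound the twisted traces on the three tori. Write $T^{L/4}=A_++A_-$, where $A_\pm$ is the expectation of $T(\varphi_1)\cdots T(\varphi_{L/4})$ restricted to fields whose slab integral has sign $\pm$. Reversing the order of the cells shows that $A_\pm$ is self-adjoint. Also $RA_\pm=A_\mp R$.

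Expand $Z_s={\rm Tr}\,R(A_++A_-)^4$ into 16 terms. After moving $R$ past one factor if necessary, each term contains an adjacent pair $A_\pm A_\mp$.

The squared Hilbert-Schmidt norm of any pair product is the expectation of $z^N$ restricted to one pattern of slab signs. It is at most $\tilde Z$, and for opposite signs it is at most $\tilde Z\tilde P(\text{not aligned})$. The Cauchy-Schwarz inequality gives $Z_s\le\eta Z/10$. Time slabs, with $\mathcal C$ in place of $R$, give the same bound for $Z_t$.

Next, in the spirit of Ref. [12], define $Z_\pm=\frac12(Z+Z_t+Z_s\pm Z_{st})$. Then
$$Z_\pm={\rm Tr}_{\mathcal C=+}e^{-\beta H}+{\rm Tr}_{\mathcal C=\pm}e^{-\beta H^{\rm tw}}={\rm Tr}_{R=+}T^L+{\rm Tr}_{R=\pm}T'^L.$$
Both functions satisfy the hypothesis of (a), and the proof of (a) applies to both.

In each representation, the first summand is at least $Z/2$ and the second is at most $Z$. The dominant eigenvalue must therefore belong to the first summand. For even $L\in[n,2n]$, this has two consequences:

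- The even sector of $H$ is dominated by one level $E_0$, with relative error $O(\epsilon_j)$ at $\beta=2n,4n$.
- Adding the two traces of $T'^L$ gives $Z_t=O(\epsilon_j)Z$ at both values of $\beta$.

The odd-sector trace $(Z-Z_t)/2$ thus equals $e^{-\beta E_0}(1+O(\epsilon_j))$ at both values. Its purity is $1-O(\epsilon_j)$, so it too is dominated by one level, which lies within $O(\epsilon_j/n)$ of $E_0$. The other levels are higher by at least $(2^j-C)/2n$. Since $2^j\ge L/2\ell$, part (b) follows. ∎

## B. Large and small fields

### Proof of Lemma 1

Given the world lines, $\varphi$ equals $UQ/N$ plus independent white noise of variance $U/N$. The noise contributes more than $s/2$ to $|\varphi|_B$ with probability at most $4e^{-cNs^2}$. It remains to show that $\int_BQ^2>\sigma^2N^2$ has exponentially small probability for each $\sigma>0$.

Apply Hölder's inequality for traces, first in time and then to $\tilde T$. This gives the chessboard estimate [13]
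$$\tilde{\mathbb E}\exp\Big(\frac\epsilon N\int_BQ^2\Big)\le\Big[\frac{\tilde Z(U+2\epsilon)}{\tilde Z(U)}\Big]^{1/V}.\tag{S1}$$
The denominator is at least $z(0)^N\ge e^{-\beta N(Le_0+C)}$. For the numerator, we claim that for $U\le2U_\infty$,
$$\tilde H\ge NL\,[e_0-C(U-U_\infty)_+^2]-C(L+N).\tag{S2}$$
The Hilbert space has dimension $4^{NL}$. Given the claim, the right side of Eq. (S1) is therefore at most $e^{CN\epsilon^2+o(N)}$. Markov's inequality with $\epsilon\ll\sigma^2$ then proves the lemma.

To prove Eq. (S2), introduce
$$F_y=\prod_i(2\pi N)^{-1/4}e^{-(Q_i-y_i)^2/4N},\qquad\int F_y^2\,dy=1 .$$
The map $O\mapsto\int F_yOF_y\,dy$ multiplies each hopping term by $1-O(1/N)$. Also $Q_i^2=2y_iQ_i-y_i^2+(Q_i-y_i)^2$, and $\int F_y^2(Q_i-y_i)^2dy=N$. With $v=Uy/N$, we obtain
$$\tilde H\ge N\min_v\Big[-\frac12{\rm Tr}\,|h-v\sigma_z|+\sum_i\frac{v_i^2}{2U}\Big]-C(L+N).$$
Here $h$ is the periodic one-particle Hamiltonian. Changing the closing bond has cost $O(N)$.

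Following Kennedy and Lieb [14], average $(h-v\sigma_z)^2$ over translations and over conjugation by $\sigma_z$. The result is $h^2+\bar v^2$, where $\bar v^2=L^{-1}\sum_iv_i^2$. By concavity of ${\rm Tr}\sqrt{\cdot}$, the bracket is at least
$$L\Big[\frac{\bar v^2}{2U}-\int\frac{dk}{2\pi}\sqrt{E^2+\bar v^2}\Big]-C .$$
The energy density here is at least $e_0$ for $\bar v\ge4U_\infty$. For smaller $\bar v$, it is at least $e_0+\frac12(1/U-I_1)\bar v^2+c\bar v^4$. Minimizing proves Eq. (S2). ∎

### Proof of Lemma 2

We have $z=\det(1+\mathcal U)$, where $\mathcal U$ is the one-particle evolution generated by $h-\varphi\sigma_z$.

On each block, put $\vartheta_i(\tau)=\int_n^\tau(\varphi_i-\bar\varphi_B)$. This function is continuous, vanishes at integer times, and is bounded by $2|\varphi|_B$. Conjugation by $e^{\vartheta\sigma_z}$ changes the generator to $h+h_1$, where
$$h_1=e^{-\vartheta\sigma_z}he^{\vartheta\sigma_z}-h-\bar\varphi\sigma_z .$$
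This matrix is traceless, of nearest-neighbor range, analytic in $\varphi$, and of size $O(s)$.

Since $E\ge|J_1-J_2|$, the propagator $G=(\partial_\tau+h)^{-1}$ decays exponentially on $\mathbb Z\times\mathbb R$. On $\Lambda$, it is a signed sum over images. The series
$$\ln\frac{z(\varphi)}{z(0)}=-\sum_{n\ge1}\frac1n{\rm Tr}(-Gh_1)^n$$
therefore converges for small $s$. Chains that wind around $\Lambda$ contribute $O(Ve^{-c\ell})$, and $\ln z(0)=-Ve_0+O(Ve^{-c\ell})$.

Sort the remaining chains by their degree in $\varphi$ and by the block of their first vertex. This gives $\sum_n\Gamma_n$, with $\Gamma_n=\sum_B\Gamma_{n,B}$. The symmetric multilinear forms $\Gamma_{n,B}$ are independent of $\Lambda$ and act on the periodic extension of $\varphi$. They obey
$$|\Gamma_{n,B}(\varphi^{(1)},\dots,\varphi^{(n)})|\le\sum_{B_1,\dots,B_n}w_n(B_1-B,\dots,B_n-B)\prod_j|\varphi^{(j)}|_{B_j},\tag{S3}$$
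with weights satisfying $\sum w_n(B_1,\dots,B_n)\,e^{c\max_j|B_j|}\le C^n$.

The same expansion holds for $\det(1-\mathcal U)$ and for periodic spatial boundary conditions. As $L$ is even, all four determinants agree up to a factor $1+O(Ve^{-c\ell})$. The sectors of odd particle number thus contribute only at this relative order. These are the only sectors in which $z$ and $\tilde z$ differ.

The sum $\sum_n\Gamma_n$ is the limit of the normalized $\ln(z/z(0))$ on larger and larger covers of $\Lambda$. It is therefore even in $\varphi$ and invariant under all time translations. For a constant field $v$, it equals $V\int\frac{dk}{2\pi}(\sqrt{E^2+v^2}-E)$, which gives $\Gamma_{4,B}(1)=-I_3/8$.

Define $\gamma$ by evaluating $\Gamma_{4,B}$ on plane waves, with $B$ at the origin. Its bounds follow from Eq. (S3), because a plane wave times a monomial of degree $j$ has seminorm $O((1+|B'|)^j\langle\omega\rangle^{-1})$ on the block $B'$. The Fourier formulas extend to our Gaussian fields, whose Fourier series converge in the block seminorms.

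The first and last bounds in Eq. (3) follow from Eq. (S3) and Hölder's inequality. For the middle bound, write $\varphi=\bar\varphi_B+(\varphi-\bar\varphi_B)$ in $\Gamma_{4,B}$. Bound $|\varphi-\bar\varphi_B|_{B'}$ by the sum of $d$ along a lattice path from $B$ to $B'$, and apply Young's inequality to the mixed terms.

Finally, linear response gives
$$\chi(p)=\int\frac{dq}{2\pi}\,\frac{(1+\cos\psi)(E+E')}{(E+E')^2+\omega^2},$$
where $\psi$ is the angle between $J_1+J_2e^{iq}$ and $J_1+J_2e^{i(q+k)}$. The law of cosines gives $2EE'(1+\cos\psi)=(E+E')^2-4J_2^2\sin^2(k/2)$. Together with $\int\frac{dq}{2\pi}(E+E')/2EE'=I_1$, this yields Eq. (4). ∎

## C. Proof of Proposition 3

We use two standard Gaussian inequalities [15].

- **(G1)** An element $Y$ of the Wiener chaoses of order at most $n$ satisfies $P(|Y|>t\|Y\|_2)\le C_ne^{-c_nt^{2/n}}$.
- **(G2)** A seminorm exceeds its mean by $t$ with probability at most $e^{-t^2/2\sigma^2}$, where $\sigma$ is its Lipschitz constant in the Cameron-Martin norm.

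Put $g(p)=(\mu+|p|)^{-2}$. By Eq. (4), $\langle\omega\rangle^{-2}D\le Cg$. For $j\ge1$, the $j$th derivatives of $D$ are $O((\mu+|p|)^{-2-j})$ when $|p|\le1$, and $O(\langle\omega\rangle^{-2})$ otherwise. The functions $m$ and $m_\Lambda$, and their derivatives, are $O(\langle\omega\rangle^{-2}\ln N/N)$.

### Reduction to small fields

For large $K$, we have $NVe^{-c\ell}\to0$ and $V\le CK^2N$. By Lemmas 1 and 2, both $Z$ and $\tilde Z$ equal
$$(1+o(1))\,e^{-NVe_0}\prod_p\big(D(p)/U\big)^{1/2}\;\mathbb E\big[e^{W+N\Gamma_>}1_{s\text{-small}}\big].\tag{S4}$$

### Extensive terms

Let $\Delta F=V^{-1}\sum_pF-\int_pF$. Poisson summation and four integrations by parts give
$$|\Delta F|\le C\ell^{-4}\max_{|\alpha|=4}\int_p|\partial^\alpha F| .$$
For $F=\ln(D/U)$, the integral is $O(\mu^{-2})$, so $V\Delta F=O(K^{-2})$. For the tadpole, the same estimate gives $m_\Lambda(0)-m(0)=O(K^{-4}/N)$.

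The difference between $\mathbb EW/V$ and its infinite-volume expression is exactly
$$\Delta(Dm)+\frac3N(\Delta\otimes\Delta)\big[\gamma(p,-p,q,-q)D(p)D(q)\big].$$
The second term is $O(K^{-8}/N)$. For the first,
$$\int_p|\partial^4(Dm)|\le C\big(|m(0)|\mu^{-4}+\mu^{-3}\ln N/N\big).$$
After multiplication by $V$, both terms are $O(K^{-2})$. This defines $f$ and accounts for the exponent in Eq. (6).

### Variances

For $|p|\le1$, we have $|m_\Lambda(p)-m_\Lambda(0)|\le C|p|\ln N/N$. The second-chaos part of $X-Y_\kappa$ therefore has variance at most
$$CV\big(\zeta^2\mu^4\kappa^{-2}+N^{-2}\ln^3N\big).$$

For the fourth chaos, use $|\gamma-\gamma(0)|\le C\sum_j|p_j|$ at small momenta. Put $w(p)=1_{|p|>\kappa}+\min(1,|p|^2)$. Young's convolution inequality for the measure $V^{-1}\sum_p$ bounds the variance by
$$CVN^{-2}\|g\|_{4/3}^3\|wg\|_{4/3}\le CVN^{-2}\mu^{-3/2}\kappa^{-1/2}.$$
Since $V\le CK^2/\mu^2$, these bounds give the second estimate in Eq. (7). The same calculation without subtracting $Y_\kappa$ gives the first.

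### Moderate deviations

This step is Nelson's argument [16]. We have $\mathbb E\xi_\kappa^2\le C(1+\ln(\kappa/\mu))$. Completing the square in $Y_\kappa$ gives
$$Y_\kappa\le\frac{CK^2}M\big(1+\ln(\kappa/\mu)+\zeta M\big)^2\le C'\big(1+\ln(\kappa/\mu)\big)^2 .$$

For $C'\le t\le N^{1/16}$, choose $\kappa=\min(1,\mu t^8)$. Then $Y_\kappa\le t/2$. Since $\zeta\mu^{1/4}\le C'N^{-1/8}$, Eq. (7) also gives $\|X-Y_\kappa\|_2\le C't^{-2}$. By (G1),
$$P(X>t)\le Ce^{-t^{3/2}/C'}.\tag{S5}$$

Define
$$\mathcal G=\{X\le N^{1/16}\}\cap\{\max_B|\xi|_B\le N^{1/100}\}.$$
Equation (S5) gives $\mathbb E[e^{2X}1_{\mathcal G}]\le C'$.

The field $\xi$ is the sum of white noise of variance $U$ and an independent field with spectral density $\rho U\chi D\le Cg$. It follows that $\mathbb E|\xi|_B^2\le C\ln N$ and $\mathbb E\,d_B(\xi)^2\le C$. By (G2) and Eq. (S5), $P(\mathcal G^c)\le e^{-N^a}$ for some $a>0$ and all large $N$.

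On $\mathcal G$, the field $\varphi$ is $s$-small and $|N\Gamma_>|\le CVN^{0.06-2}\to0$.

### The complement of $\mathcal G$

Write $d_B=d_B(\xi)$. On $s$-small fields, $|N\Gamma_>|\le Cs^2N^{-1}\sum_B|\xi|_B^4$ and $d_B\le Cs\sqrt N$. For small $s$, the negative quartic term in Eq. (3) absorbs the terms involving $\bar\xi_B$. Hence
$$W+N\Gamma_>\le\frac CN\sum_Bd_B^4+C'\ln^2N\le Cs^2\sum_Bd_B^2\,1_{d_B>\ln N}+C'\ln^4N .$$

For any set $\mathcal B$ of blocks, the seminorm $(\sum_{B\in\mathcal B}d_B^2)^{1/2}$ has mean at most $C|\mathcal B|^{1/2}$. Its Lipschitz constant is bounded, because
$$\sum_Bd_B(F)^2\le C\sum_p\min(1,|p|^2)|F_p|^2\le C\sum_p|F_p|^2/D(p).$$
The first inequality follows by splitting $F$ at $|p|=1$ and applying Poincaré's inequality to the low modes.

Thus (G2) gives $\mathbb E\exp(\epsilon\sum_{B\in\mathcal B}d_B^2)\le C^{|\mathcal B|}$ for a fixed $\epsilon>0$. Fix $s$ so that $4Cs^2\le\epsilon$, and sum over the possible sets $\mathcal B=\{B:d_B>\ln N\}$. This gives
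$$\mathbb E\big[e^{2(W+N\Gamma_>)}1_{s\text{-small}}\big]\le e^{C'\ln^4N}\big(1+Ce^{-\frac\epsilon2\ln^2N}\big)^V\le2e^{C'\ln^4N}.$$

By the Cauchy-Schwarz inequality, $\mathcal G^c$ contributes at most $e^{C'\ln^4N-N^a/2}$ to the expectation in Eq. (S4). This is negligible, because $|\mathbb EW|\le C'\ln^2N$ and Eq. (7) bounds $\mathbb E[e^X1_{\mathcal G}]$ away from zero. Equation (6) and the total-variation statement follow. ∎

## D. Proof of Lemma 4

This is a Laplace estimate of the kind developed in Ref. [17]. We prove the form needed here. Constants in this section may depend on $\mathbb T$.

### Near the two minima

Put $\Phi_0=(2\lambda)^{-1/2}$, $\Psi=\Phi\mp\Phi_0$ and $y_n=\int_{\mathbb T}:\!\Psi^n\!:$. Let $\mathcal N_\pm$ be the event that $\lambda^{n/2}|y_n|\le\epsilon^n$ for $n=1,\dots,4$, and that all slab averages of $\sqrt\lambda\Psi$ have modulus at most $\epsilon$. For small $\epsilon$, the two events are disjoint and imply alignment.

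Shift the Gaussian measure by $\Phi_0$. The $\theta$-independent linear and quadratic terms cancel, leaving
$$\mathbb E[e^{X_\lambda}1_{\mathcal N_+}]=e^{|\mathbb T|/16\lambda+\theta|\mathbb T|/2}\;\mathbb E\big[e^{-\lambda\Phi_0y_3-\lambda y_4/4+\lambda\theta(2\Phi_0y_1+y_2)}1_{\mathcal N_+}\big].$$
On the right, $\Psi$ is a centered free field.

On $\mathcal N_+$, the last exponent is at most $C+\epsilon|y_3|^{2/3}+\epsilon^2|y_4|^{1/2}$. By (G1), its exponential is integrable for small $\epsilon$. Dominated convergence shows that the last expectation tends to one. The event $\mathcal N_-$ contributes equally.

### Away from the minima

Let $\Phi_\kappa$ contain the continuum momenta up to $\kappa$. Each integrated Wick power of degree at most four differs from its cutoff version by $O(\kappa^{-1/4})$ in $L^2$. The cutoff version of $X_\lambda$ is at most $C(1+\lambda\ln\kappa)^2/\lambda$.

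Taking $\kappa=t^8$ and using (G1) gives $P(X_\lambda>t/\lambda)\le Ce^{-ct^{3/2}/\lambda}$ for large $t$. Hence $\mathbb Ee^{2X_\lambda}\le e^{C/\lambda}$.

Set $\psi=\sqrt\lambda\,\Phi_\kappa$. Given $\epsilon'>0$ and $A>0$, choose $\kappa$ large and then $\lambda$ small. By (G1), outside an event of probability $e^{-A/\lambda}$,
$$\Big|\lambda^{n/2}\int:\!\Phi^n\!:-\int\psi^n\Big|\le\epsilon'\qquad(n\le4),$$
and the slab averages of $\sqrt\lambda\Phi$ and $\psi$ differ by at most $\epsilon'$. For large $A$, the exceptional event is negligible by the Cauchy-Schwarz inequality.

On the remaining part of $(\mathcal N_+\cup\mathcal N_-)^c$, and for small $\epsilon'$, the function $\psi$ stays a fixed $H^1$ distance from both constants $\pm2^{-1/2}$. This uses $H^1\subset L^4$. The classical action
$$S(\psi)=\int_{\mathbb T}\Big[\frac12|\nabla\psi|^2+\frac14\Big(\psi^2-\frac12\Big)^2\Big]-\frac{|\mathbb T|}{16}$$
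then exceeds its minimum by some $c_\epsilon>0$, independent of $\kappa$.

Choose $\epsilon'\ll c_\epsilon$. Laplace's bound in the finitely many modes of $\psi$ limits this contribution to $O(e^{(|\mathbb T|/16-c_\epsilon/2)/\lambda})$. It is negligible compared with that of $\mathcal N_\pm$, which proves both assertions. ∎

## References

1. A. Bermudez, E. Tirrito, M. Rizzi, M. Lewenstein, and S. Hands, Ann. Phys. **399**, 149 (2018).
2. Y. Kuno, arXiv:1811.01487.
3. S. Aoki, Phys. Rev. D **30**, 2653 (1984).
4. J.-G. Kong, S. Akiyama, T. Shi, and Z. Y. Xie, arXiv:2602.21705.
5. C. Kopper, J. Magnen, and V. Rivasseau, Commun. Math. Phys. **169**, 121 (1995).
6. S. Fabbri and L. Goller, arXiv:2606.13075.
7. J. B. Kogut, M. A. Stephanov, and C. G. Strouthos, arXiv:hep-lat/9805023.
8. S. Caracciolo, B. M. Mognetti, and A. Pelissetto, arXiv:hep-lat/0601018.
9. M. Cassandro, R. Marra, and E. Presutti, J. Stat. Phys. **78**, 1131 (1995).
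10. J.-C. Mourrat and H. Weber, arXiv:1410.1179.
11. OpenAI, *The periodic spin-one Haldane gap*, preprint (2026), github.com/openai/math.
12. T. Grover, arXiv:2611.07400.
13. J. Fröhlich and E. H. Lieb, Commun. Math. Phys. **60**, 233 (1978).
14. T. Kennedy and E. H. Lieb, Phys. Rev. Lett. **59**, 1309 (1987).
15. S. Janson, *Gaussian Hilbert Spaces* (Cambridge, 1997); M. Ledoux, *The Concentration of Measure Phenomenon* (AMS, 2001).
16. B. Simon, *The $P(\phi)_2$ Euclidean (Quantum) Field Theory* (Princeton, 1974), Chap. V.
17. B. Gess, K. Seong, and P. Tsatsoulis, arXiv:2404.14539.
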